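# EXACT SINGLE-PHOTON SPECTRA OF VIRTUAL LSPs AT e⁺e⁻ COLLIDERS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Sneutrinos and neutralinos which decay invisibly, the virtual LSPs, add to the rate of $e^+e^-\to\gamma+$ missing energy. It is shown that their tree-level distribution in photon energy and angle is an elementary function. This function is given for arbitrary masses, complex mixings and longitudinal beam polarisations, with all propagators kept exactly. For sneutrinos heavier than $M_Z/2$ it is further proved that every interference among the $Z$ and the charginos is constructive, at each photon energy and angle. The $Z$ contribution is therefore a lower limit on the signal for any chargino sector. If $s\le 8m_{\tilde\nu}^2$ and the charginos are heavier than the sneutrino, the sneutrino spectrum also falls monotonically with the chargino masses and has an explicit, sharp upper limit. Finally, the electron-sneutrino spectrum is found to vanish at its endpoint as the velocity $\beta$, and not as $\beta^3$, which restricts a proposed test of the spin.

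## 1 Introduction

A sneutrino lighter than the charginos and the second neutralino decays through $\tilde\nu\to\nu\widetilde N_1$ and leaves no trace in a detector. The same may be true of $\widetilde N_2$. At an $e^+e^-$ collider, pairs of these virtual LSPs (VLSPs) can be tagged by a single photon.

Datta, Datta and Raychaudhuri [1] computed the squared matrix elements for $\tilde\nu\tilde\nu^*\gamma$, $\widetilde N_i\widetilde N_j\gamma$ and the background $\nu\bar\nu\gamma$, including chargino and neutralino mixing. They integrated these numerically and scanned the supersymmetric parameters to obtain a band of cross sections for each sneutrino mass. In their scans the signal weakened as the chargino became heavier.

Radiative sneutrino production had been studied earlier in [2], and exact calculations for pure photinos are in [3]. Choi et al. [4] put the neutrino and neutralino amplitudes into a common factorised form. The most complete treatment is that of Dreiner, Kittel and Langenfeld [5], who give polarised squared matrix elements for all three processes and integrate them numerically.

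Analytic spectra are available for $s$-channel exchange [6,7] and in the contact limit [8]. The exact neutrino spectrum is also known [9]. Otherwise one multiplies the non-radiative cross section by a radiator function [10,11], which omits emission from the exchanged particle. We know of no integrated expression for sneutrinos at finite chargino mass, or for mixed neutralinos at finite selectron mass.

In this paper we derive these expressions. All three amplitudes are built from one spinor. In a suitable frame the squared numerators are linear in one of the two unobserved invariants and at most cubic in the other, so the integrals reduce to a few logarithms.

The same structure gives inequalities which hold over the whole chargino parameter space, and which replace the scan for the sneutrino signal. They rest on a sign property of the azimuthal harmonics of the amplitude, which also appears to be new.

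We work at tree level with a massless electron and no slepton flavour or left–right mixing. The VLSPs are taken to be narrow and to decay invisibly.

The paper is arranged as follows. Section 2 gives the spectra. Section 3 proves the inequalities, and section 4 treats the endpoint. Section 5 contains the conclusions. The amplitudes and integrals are derived in the Appendix.

## 2 The Signal in Closed Form

Consider $e^-(p_1)e^+(p_2)\to X(p_3)X'(p_4)\gamma(k)$. The photon has energy $x\sqrt s/2$ and makes an angle $0<\theta<\pi$ with the electron. We use the abbreviations

$$y_{1,2}=2p_{1,2}\cdot k=\tfrac12 sx(1\mp\cos\theta),\qquad y^2=y_1y_2,\qquad S_{1,2}=s-y_{1,2},$$

$$s'=s(1-x),\qquad \Delta=m_3^2-m_4^2,\qquad \beta=\frac{\sqrt{(s'-m_3^2-m_4^2)^2-4m_3^2m_4^2}}{s'} .$$

Note that $S_1=s'+y_2$ and $S_1S_2=ss'+y^2$. The unobserved invariants are $a=2p_1\cdot p_3$ and $b=2p_2\cdot p_4$. We also write $\bar a=S_1-a$ and $\hat a=a-\Delta$.

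In the rest frame of $Q=p_3+p_4$, called the recoil frame below,

$$a=a_0-a_1u,\qquad b=b_0-b_1v,$$

$$a_0=\frac{S_1(s'+\Delta)}{2s'},\qquad b_0=\frac{S_2(s'-\Delta)}{2s'},\qquad a_1=\frac{\beta S_1}2,\qquad b_1=\frac{\beta S_2}2 .$$

Here $u$ and $v$ are the cosines of the angles between $\mathbf p_3$ and the axes $\mathbf p_1$ and $-\mathbf p_2$. The angle between these axes has cosine $c=1-2y^2/(S_1S_2)$. Averages over the direction of $\mathbf p_3$ are denoted by $\langle\cdots\rangle$.

For an electron of helicity $h=L,R$, all the couplings enter through one function,

$$F(t)=f+\sum_r\frac{w_r}{M_r^2-t}. \tag{1}$$

The constant $f$ describes $Z$ exchange, and the poles describe $t$-channel exchange. With $D_Z=(s'-M_Z^2+iM_Z\Gamma_Z)^{-1}$, let

$$f_L=\frac{g^2(\frac12-s_W^2)}{c_W^2}D_Z,\qquad f_R=-\frac{g^2s_W^2}{c_W^2}D_Z .$$

The mixing matrices $V$ and $N$ are those of [12], with positive masses. Put $O_{ij}=N_{i3}N_{j3}^*-N_{i4}N_{j4}^*$ and $n_i=N_{i2}+t_WN_{i1}$, where $t_W=\tan\theta_W$.

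| Pair | $h$ | $f$ | Exchanged particle | $w_r$ |
|---|---|---|---|---|
| $\tilde\nu_e\tilde\nu_e^*$ | $L$ | $f_L$ | $\tilde\chi^\pm_r$ | $g^2\lvert V_{r1}\rvert^2$ |
| $\nu_e\bar\nu_e$ | $L$ | $f_L$ | $W$ | $g^2$ |
| other sneutrino and neutrino cases | $L,R$ | $f_h$ | none | $0$ |
| $\widetilde N_i\widetilde N_j$ | $L$ | $-f_LO_{ij}^*$ | $\tilde e_L$ | $\frac12g^2n_i^*n_j$ |
| $\widetilde N_i\widetilde N_j$ | $R$ | $f_RO_{ij}$ | $\tilde e_R$ | $2g^2t_W^2N_{i1}N_{j1}^*$ |

We set $\zeta_r=M_r^2-m_3^2$ and $\eta_r=M_r^2-m_4^2$.

**The spectrum.** For an electron of helicity $h$ and a positron of the opposite helicity,

$$\frac{d^2\sigma_h}{dx\,d\cos\theta}=\frac{\alpha\,\beta\,(W_++W_-)}{16\pi^2s^2\,x\sin^2\theta}. \tag{2}$$

An extra factor $\frac12$ applies to identical neutralinos. The function $W_-$ follows from $W_+$ by $y_1\leftrightarrow y_2$ and $m_3\leftrightarrow m_4$ at fixed couplings. For beam polarisations $\mathcal P_\mp$ of the $e^\mp$, the weights of $\sigma_L$ and $\sigma_R$ are $\frac14(1-\mathcal P_-)(1+\mathcal P_+)$ and $\frac14(1+\mathcal P_-)(1-\mathcal P_+)$.

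To write $W_+$ we need one integral. For a polynomial $P=\sum_{n=0}^3(C_n+C_n'b)\,a^n$,

$$K[P](\zeta,\eta)\equiv\Big\langle\frac{P}{(a+\zeta)(b+\eta)}\Big\rangle=\sum_{n=0}^3\big[(C_n-\eta C_n')J_n+C_n'I_n\big]. \tag{3}$$

Here $J_n=L_{n-1}-\zeta J_{n-1}$ and $I_n=\langle a^{n-1}\rangle-\zeta I_{n-1}$, with $\langle a\rangle=a_0$ and $\langle a^2\rangle=a_0^2+a_1^2/3$. The remaining ingredients are

$$I_0=\frac1{2a_1}\ln\frac{a_0+\zeta+a_1}{a_0+\zeta-a_1},\qquad J_0=\frac1{2\sqrt\Lambda}\ln\frac{\Pi+\sqrt\Lambda}{\Pi-\sqrt\Lambda}, \tag{4}$$

$$\Pi=(a_0+\zeta)(b_0+\eta)-a_1b_1c,\qquad \Lambda=\Pi^2-\big[(a_0+\zeta)^2-a_1^2\big]\big[(b_0+\eta)^2-b_1^2\big],$$

$$L_0=\frac{\mathcal Q_0}{b_1},\qquad L_1=\frac{a_0\mathcal Q_0-a_1c\,\mathcal Q_1}{b_1},\qquad L_2=\frac{\langle a^2\rangle\mathcal Q_0-2a_0a_1c\,\mathcal Q_1+a_1^2(c^2-\frac13)\mathcal Q_2}{b_1}. \tag{5}$$

The $\mathcal Q_l$ are Legendre functions of $\lambda=(b_0+\eta)/b_1$:

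$$\mathcal Q_0=\tfrac12\ln\frac{\lambda+1}{\lambda-1},\qquad \mathcal Q_1=\lambda\mathcal Q_0-1,\qquad \mathcal Q_2=\tfrac12(3\lambda\mathcal Q_1-\mathcal Q_0).$$

Products of two exchanges involve the divided difference, taken at fixed $P$,

$$K_2[P](\zeta,\zeta';\eta,\eta')=\frac{K(\zeta,\eta)-K(\zeta',\eta)-K(\zeta,\eta')+K(\zeta',\eta')}{(\zeta-\zeta')(\eta-\eta')}. \tag{6}$$

For coincident arguments this is $\partial_\zeta\partial_\eta K$. Given three polynomials, we define

$$\begin{aligned}\Phi[P_0,P_1,P_2]={}&|f|^2\langle P_0\rangle+\sum_r{\rm Re}(f^*w_r)\,K[2\eta_rP_0+P_1](\zeta_r,\eta_r)\\&+\sum_{r,r'}{\rm Re}(w_rw_{r'}^*)\,K_2\big[\eta_r\eta_{r'}P_0+\tfrac12(\eta_r+\eta_{r'})P_1+P_2\big](\zeta_r,\zeta_{r'};\eta_r,\eta_{r'}).\end{aligned} \tag{7}$$

**Sneutrinos of mass $m$.** Here $W_+=\Phi[P_0,P_1,P_2]$, with

$$\begin{aligned}P_0&=s'a\bar a-m^2S_1^2,\\P_1&=a\bar a\,(S_2a+S_1b-y^2)-m^2\big[S_1^2b+s(S_1+y_2)a-y^2\bar a\big],\\P_2&=s\big[ab\,(a\bar a-m^2S_1)-m^2y_2\,a(a+y_1)+m^4y^2\big].\end{aligned} \tag{8}$$

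**Neutralinos, with $m_3=m_i$ and $m_4=m_j$.** Here

$$W_+=\Phi[a\Gamma_0,a\Gamma_1,a\Gamma_2]+(i\leftrightarrow j)-2m_im_j\Psi, \tag{9}$$

where $i\leftrightarrow j$ acts on both masses and couplings, and

$$\begin{aligned}\Gamma_0&=s'a-\Delta S_1,\\\Gamma_1&=\hat a\,(S_2a+S_1b-s\Delta-y^2)+2m_4^2y^2,\\\Gamma_2&=b\,(s\hat a^2+m_4^2y^2).\end{aligned} \tag{10}$$

Let $f',w'$ be the couplings with $i\leftrightarrow j$, and put $\bar\zeta=-S_1-\eta$ and $\bar\eta=-S_2-\zeta$. The Majorana interference term is

$$\begin{aligned}\Psi={}&S_1^2{\rm Re}(ff'^*)+S_1{\rm Re}(wf'^*)\,K[S_1\eta+T](\zeta,\eta)+S_1{\rm Re}(fw'^*)\,K[S_1\zeta+T'](\bar\zeta,\bar\eta)\\&+{\rm Re}(ww'^*)\,K_2\big[S_1^2\zeta\eta+S_1(\zeta T+\eta T')+(y^2+sS_1)T-U\big](\zeta,\bar\zeta;\eta,\bar\eta),\end{aligned} \tag{11}$$

with

$$\begin{aligned}T&=\tfrac12\big[y^2+(s+y_2)a+S_1b-s\Delta\big],\qquad T'=y^2+sS_1-T,\\U&=b\,(y^2\bar a+sS_1\hat a)+sy_2\big[\hat a(a+y_1)-m_4^2y_1\big].\end{aligned} \tag{12}$$

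**Neutrinos.** The background, for which no novelty is claimed, takes the same form:

$$W_+=\Phi\big[s'\bar a^2,\ \bar a^2(S_2a+S_1b-y^2),\ s\,ab\,\bar a^2\big]. \tag{13}$$

As a check, keep only the $Z$. For a sneutrino $\langle P_0\rangle=s'S_1^2\beta^2/6$, so

$$\frac{d^2\sigma_Z}{dx\,d\cos\theta}=\frac{s'\beta^3|f_h|^2}{96\pi}\cdot\frac\alpha\pi\,\frac{S_1^2+S_2^2}{s^2x\sin^2\theta}. \tag{14}$$

This is the non-radiative cross section at $s'$ times the known radiator [6,10]. Its ratio to the $Z$ term of (13) is $\beta^3/2$, as it should be.

We have not made a term-by-term comparison with [1]. In its arXiv version the sneutrino term $T_{55}$, which describes emission from the chargino, contains a factor $1/P_{15}$ that is dimensionally inconsistent with the other terms.

## 3 The Signal for Arbitrary Chargino Masses and Mixings

The charginos affect only $\tilde\nu_e$ production by left-handed electrons. We write $d\sigma$ for this spectrum at fixed $x$ and $\theta$, and assume $m\ge M_Z/2$, so that ${\rm Re}f_L>0$. Let $d\sigma_r$ be the spectrum from the diagrams of chargino $r$ alone. Let $d\sigma_w(M)$ be the full spectrum, $Z$ included, for a single pure wino of mass $M$.

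**(I)** *For all chargino masses and mixings, the $Z$–chargino and chargino–chargino interference terms are non-negative. In particular*

$$d\sigma\ >\ d\sigma_Z+\sum_rd\sigma_r . \tag{15}$$

**(II)** *If $s\le8m^2$, then $d\sigma_w(M)$ decreases with $M$ for $M\ge m$. For $m\le M_{\tilde\chi_1}\le M_{\tilde\chi_2}$ and any mixing,*

$$d\sigma_Z<d\sigma_w(M_{\tilde\chi_2})\le d\sigma\le d\sigma_w(M_{\tilde\chi_1})\le d\sigma_w(m). \tag{16}$$

Both statements survive any cuts on the photon. The condition in (II) means $m\ge124$ GeV at $\sqrt s=350$ GeV, and $m\ge177$ GeV at 500 GeV. It covers the largest masses found accessible in [1] at these energies, 150 and 180 GeV, and all heavier masses up to the kinematic limit.

It suffices to prove both statements for $W_+$, since $W_-$ is the same function with $y_1\leftrightarrow y_2$.

**Proof of (I).** Let $\kappa=|\kappa|e^{i\phi}$ be the component of $\mathbf p_3$ transverse to $\mathbf p_1$ in the recoil frame, and let $q=\sqrt s\,y/S_1$. By Appendix A, $W_+=\langle|\mathcal A|^2\rangle$ with

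$$\mathcal A=f_LS_1\kappa+\sum_rw_r\,\mathcal A(\delta_r),\qquad \mathcal A(\delta)=\frac{Ae^{i\phi}-B}{(a+\delta)(X-Y\cos\phi)}, \tag{17}$$

where $\delta_r=M_r^2-m^2$ and

$$A=(\delta S_1+sa)|\kappa|,\qquad B=q\,(a\bar a-m^2S_1),\qquad X=\delta+\frac{y^2\bar a+ss'a}{S_1^2},\qquad Y=2q|\kappa| .$$

Here $X-Y\cos\phi=b+\delta$. Both $a$ and $b$ are at least $m^2$ (Appendix D), so the denominators are positive. Also $A=[S_1(a+\delta)+y_1a]\,|\kappa|>0$. From $a\bar a=S_1^2(|\kappa|^2+m^2)/s'$ and $S_1>s'$ it follows that $B>0$.

Put $R=\sqrt{X^2-Y^2}$ and $\rho=Y/(X+R)<1$. Then $(X-Y\cos\phi)^{-1}=R^{-1}\sum_n\rho^{|n|}e^{in\phi}$. Hence $\mathcal A(\delta)=\sum_n\mathcal A_ne^{in\phi}$, with

$$\mathcal A_n=\frac{\rho^{\,n-1}(A-B\rho)}{R\,(a+\delta)}\quad(n\ge1),\qquad \mathcal A_n=-\frac{\rho^{\,|n|}(B-A\rho)}{R\,(a+\delta)}\quad(n\le0). \tag{18}$$

Since $1+\rho^2=2\rho X/Y$,

$$(A-B\rho)(B-A\rho)=-\rho\,\big[A^2+B^2-2AB\,X/Y\big].$$

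The bracket is the squared numerator $A^2+B^2-2AB\cos\phi=\delta^2P_0+\delta P_1+P_2$, continued to $\cos\phi=X/Y$, that is, to $b=-\delta$. At this point the polynomials (8) factorise:

$$\big[\delta^2P_0+\delta P_1+P_2\big]_{b=-\delta}=-y_2\big[a(a+\delta)+y_1(a-m^2)\big]\big[M^2\bar a+m^2(s-\bar a)\big]<0 . \tag{19}$$

So $A-B\rho$ and $B-A\rho$ have a positive product. Their sum, $(A+B)(1-\rho)$, is also positive. Both are therefore positive, and

$$\mathcal A_n>0\quad(n\ge1),\qquad \mathcal A_n<0\quad(n\le0),\qquad\text{for every chargino mass.}$$

The $Z$ contributes only to the harmonic $n=1$. Averaging over $\phi$ at fixed $a$ gives

$$\overline{|\mathcal A|^2}=\Big|f_LS_1|\kappa|+\sum_rw_r\mathcal A_1(\delta_r)\Big|^2+\sum_{n\ne1}\Big(\sum_rw_r|\mathcal A_n(\delta_r)|\Big)^2 . \tag{20}$$

Because $w_r\ge0$ and ${\rm Re}f_L>0$, every cross term is non-negative. This proves (I).

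The average over $\phi$ is essential. At $\phi=0$ and small $|\kappa|$ one has $A<B$, and the unintegrated interference with the $Z$ is destructive.

**Proof of (II).** We show that every $|\mathcal A_n|$ decreases with $\delta$ for $\delta\ge0$. Since $d\rho/d\delta=-\rho/R<0$, only $n=0$ and $n=1$ need be considered. We shall use $dR/d\delta=X/R\ge1$. The hypothesis $s\le 8m^2$ gives $\beta^2\le\frac12$ and $s\le2s'$.

At $\delta=0$,

$$X=\tfrac12S_2(1-c\beta u),\qquad R^2=\tfrac14S_2^2\big[(\beta u-c)^2+(1-c^2)(1-\beta^2)\big].$$

Thus $X+R\ge\frac12S_2(1+c)(1-\beta u)=2ss'a/S_1^2$. Since $X+R$ increases with $\delta$, for all $\delta\ge0$ we have

$$\rho\le\frac{q\,|\kappa|\,S_1^2}{ss'a}. \tag{21}$$

For $n=0$, let $\varpi=|\kappa|\rho$. The $\phi$ average of $\kappa^l/(b+\delta)$ is $\varpi^l/R$ for $l\ge0$. The factorised form (A5) of the amplitude therefore gives

$$|\mathcal A_0|=qS_1\,\frac{\varpi+aq/y_1}{a+\delta}\cdot\frac{\bar aq/s-\varpi}{R}.$$

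The first fraction decreases with $\delta$. By (21),

$$\varpi\le\frac{\bar aq}{s}\,\frac{|\kappa|^2}{|\kappa|^2+m^2}\le\beta^2\,\frac{\bar aq}s\le\frac{\bar aq}{2s}.$$

The logarithmic derivative of the second fraction is then

$$\frac{\varpi}{R\,(\bar aq/s-\varpi)}-\frac X{R^2}\le0 .$$

For $n=1$, use (21) together with $B\le qa\bar a$ and $A\ge sa|\kappa|$:

$$\frac{B\rho}A\le\frac{y^2\bar a}{ss'a}\le\tau\equiv\frac{y^2}{ss'}\,\frac{1+\beta}{1-\beta}.$$

Now $y^2\le s^2x^2/4$ and $(1-x)(1-\beta^2)=4m^2/s\ge\frac12$. These imply

$$\tau\le\tfrac12x^2(1+\beta)^2,\qquad x(1+\beta)\le\frac{1-2\beta^2}{2(1-\beta)}<0.6 ,$$

so that $\tau<0.18$. Furthermore,

$$\frac R{a+\delta}\le\frac X{a+\delta}\le\max\Big\{1,\ \frac{ss'}{S_1^2}(1+\tau)\Big\}\le2(1+\tau),\qquad \frac{dA}{d\delta}\le\frac A{a+\delta}.$$

It follows that

$$\frac{d\ln\mathcal A_1}{d\delta}\le\frac1{1-\tau}\Big(\frac1{a+\delta}+\frac\tau R\Big)-\frac1R-\frac1{a+\delta}\le\frac{\tau(4+2\tau)-1}{(1-\tau)R}<0 .$$

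Unitarity of $V$ gives $\sum_rw_r=g^2$. Each sum over $r$ in (20) therefore lies between its values for pure winos of masses $M_{\tilde\chi_2}$ and $M_{\tilde\chi_1}$. The right side of (20) increases with each of these sums, and (16) follows.

**The two edges of the band.** The outer limits in (16) cannot be improved without further assumptions. The lower one is (14), approached for heavy charginos. For three degenerate invisible sneutrinos, the total VLSP signal is thus never below three times (14), at any collider energy.

The upper limit is approached by a wino degenerate with the sneutrino, the case in which direct chargino searches lose their leptons. Define

$$\ell=\frac1{2\beta}\ln\frac{1+\beta}{1-\beta},\qquad\omega=\frac{1-\beta^2c}{1-\beta^2},\qquad j=\frac{{\rm arccosh}\,\omega}{\sqrt{\omega^2-1}},\qquad d=2-\beta^2(1+c).$$

The spectrum $d\sigma_w(m)$ is then given by (2) with

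$$W_+=\tfrac16|f_L|^2s'S_1^2\beta^2+g^2\,{\rm Re}f_L\;\mathcal I+g^4\,\mathcal C, \tag{22}$$

$$\mathcal I=\frac{S_1^2}4\big[(1+c)^2+(1-c^2)(1-\beta^2)\ell\big]-\frac{2m^2\ell}{S_2}\big[S_1S_2+s(S_1+y_2)+y^2\big]+\frac{s'y^2j}{S_2},$$

$$\begin{aligned}\mathcal C=\frac s{S_2}\Big\{&S_1\big[(1+c)\ell-c\big]-s'\Big[j+\frac{y_2}{S_2}+\frac{(1-c)(1+j)}d\Big]\\&+\frac{s'^2}{S_1d}\Big[(1-c)j+\frac{(1-\beta^2)(1-\omega j)(3-3c-d)}{2d}\Big]\Big\}.\end{aligned}$$

## 4 The Signal near the Endpoint

In the radiator approximation, sneutrino pairs and identical neutralino pairs inherit the $P$-wave threshold of the non-radiative process. Their spectra then vanish as $\beta^3$ at the largest photon energy. The exact spectra behave differently.

At $\beta=0$ one has $\kappa=0$, $a=\bar a=S_1/2$ and $b=S_2/2$. Equation (A6) gives $\mathcal A=-\frac14qS_1y_2G_0$, where

$$G_0=\sum_r\frac{w_r}{(M_r^2-m^2+S_1/2)(M_r^2-m^2+S_2/2)} .$$

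For identical neutralinos, (B1) reduces to $2|\mathcal A|^2$, and the statistical factor removes the 2. Terms odd in $\beta$ cancel in the angular average. For both processes, therefore,

$$\frac{d^2\sigma_h}{dx\,d\cos\theta}=\frac{\alpha\,s^3x^3\,(1+\cos^2\theta)}{2048\,\pi^2}\,G_0^2\;\beta+O(\beta^3). \tag{23}$$

This $S$-wave term does not involve the $Z$. It is the crossed form of the internal bremsstrahlung familiar from dark matter annihilation [13], and the mechanism is due to those authors. It provides an explanation for a numerical observation in [11]: in the last energy bin for photinos, the exact rate was 0.159 fb against 0.105 fb from the radiator.

For $\tilde\nu_e$ and left-handed electrons, $G_0>0$ for every finite chargino spectrum. In [7], where the charginos were decoupled, a $\beta^3$ endpoint was proposed as the mark of a neutral scalar, and an $S$-wave term was found only for charged sleptons. Equation (23) shows that the test does not carry over to finite chargino masses. It remains exact for right-handed electrons.

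The radiator can also fail well away from the endpoint. For a degenerate wino it amounts to

$$W_+^{\rm rad}=S_1^2\Big\{\tfrac16|f_L|^2s'\beta^2+g^2{\rm Re}f_L\,\big[1-(1-\beta^2)\ell\big]+2g^4\,\frac{\ell-1}{s'}\Big\}.$$

Equation (22) reduces to this in both collinear limits, $y_1\to0$ and $y_2\to0$.

As an illustration take $\sqrt s=500$ GeV, $m=100$ GeV, $x=0.75$, $\theta=90^\circ$ and $s_W^2=0.232$. Then $\beta=0.6$ and $c=0.28$. In units of $g^4(125\ {\rm GeV})^2$, direct substitution gives

$$W_+=0.24+1.28+5.05,\qquad W_+^{\rm rad}=0.24+2.62+7.76 .$$

At this point the radiator overestimates the spectrum by about 60%. At the endpoint it underestimates it by an unbounded factor.

## 5 Conclusions

The tree-level single-photon spectra of sneutrino and neutralino pairs are given in elementary functions by (2)–(12). They hold for arbitrary masses, mixings, phases and longitudinal polarisations, and require no numerical integration over the invisible particles.

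For sneutrinos heavier than $M_Z/2$, no choice of chargino parameters can push the signal below the $Z$ contribution. For $s\le8m^2$ in the VLSP scenario, the sneutrino spectrum lies between the explicit limits (14) and (22), and both are sharp. We have not proved monotonicity outside this range. The endpoint law (23) identifies a term which the radiator approximation omits.

Higher-order corrections, beam spectra and detector effects are not included, and no new experimental reach is claimed. The exact spectra can serve as kernels in the usual structure function convolution [10,11].

## Appendix

We use spinor products with $\langle ij\rangle[ji]=2p_i\cdot p_j$, and omit slashes between spinors. Let $q_1=p_1-p_3$, $q_2=p_4-p_2$ and $t_i=q_i^2$. The propagator denominators are $D_{1r}=M_r^2-t_1=a+\zeta_r$ and $D_{2r}=M_r^2-t_2=b+\eta_r$. Define

$$F_1=F(t_1),\qquad G=\sum_r\frac{w_r}{D_{1r}D_{2r}},\qquad H=F_1-bG=f+\sum_r\frac{w_r\eta_r}{D_{1r}D_{2r}}. \tag{A1}$$

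We treat $h=L$, with electron spinor $|1\rangle$ and positron spinor $[2|$. The case $h=R$ is its mirror image, with the couplings of section 2.

For positive photon helicity we choose [14]

$$\varepsilon\cdot\gamma=\sqrt2\,\frac{|k]\langle1|+|1\rangle[k|}{\langle1k\rangle}.$$

Then $\varepsilon|1\rangle=0$, and emission from the electron vanishes. For negative helicity the reference momentum $p_2$ gives the same calculation with $1\leftrightarrow2$, $3\leftrightarrow4$ and the two kinds of bracket exchanged. This is the rule for $W_-$ stated after (2).

### A: The process $e^+e^-\to\tilde\nu\tilde\nu^*+\gamma$

With $\tilde\nu$ as particle 3, the Feynman rules of [12] give the non-radiative amplitudes

$$\sum_r\frac{g^2|V_{r1}|^2}{M_r^2-t}\,[2|q_1|1\rangle\qquad\text{and}\qquad\tfrac12f_L\,[2|p_4-p_3|1\rangle .$$

Their sum is $F(t)\,[2|p_4|1\rangle$.

Up to the common charge factor, the three radiative diagrams of one chargino are

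$$w\left\{-\frac{[2|q_2(p_1-k)\varepsilon|1\rangle}{y_1D_2}-\frac{[2|\varepsilon(k-p_2)q_1|1\rangle}{y_2D_1}-\frac{[2|q_2\varepsilon q_1+M^2\varepsilon|1\rangle}{D_1D_2}\right\}. \tag{A2}$$

The sum vanishes for $\varepsilon\to k$, as required.

In our gauge the first term and the $M^2$ term drop out. Using $\langle1|(p_2-k)=\langle1|Q$ and $\langle1|QQ|1\rangle=0$, the second term becomes $\sqrt2\,\langle1|Qp_4|1\rangle/(\langle1k\rangle\langle k2\rangle D_1)$. The third becomes $\sqrt2\,\langle1|p_3|k]\,[2|p_4|1\rangle/(\langle1k\rangle D_1D_2)$. The $Z$ diagrams give the second structure, with $f$ in place of $w/D_1$. Therefore

$$\mathcal M_+=\frac{\sqrt2\,e\,\mathcal A}{\langle1k\rangle\langle k2\rangle},\qquad\mathcal A=[\xi|p_4|1\rangle,\qquad[\xi|=\langle1|\big(F_1Q+G\,p_3kp_2\big). \tag{A3}$$

The positron spinor has simply been replaced by $\xi$. For use in part B we keep $m_3\ne m_4$ and also define $\mathcal B=[\xi1]$.

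In the recoil frame take $\mathbf p_1$ along the third axis, and write $p^\pm=p^0\pm p^3$ and $p_\perp=p^1+ip^2$. With $z=a/S_1$ and $q^2=sy^2/S_1^2$, the components $(p_\perp,\ p^-/\sqrt{s'})$ are

$$Q:(0,1),\qquad p_2:(-q,\ s/S_1),\qquad k:(-q,\ y_1/S_1),\qquad p_3:(\kappa,z),\qquad p_4:(-\kappa,1-z).$$

Also $p_1^+=S_1/\sqrt{s'}$ and $p_2^+=y^2/(S_1\sqrt{s'})$. Further, $p_4^+=l/\sqrt{s'}$ with $l=zs'-\Delta$. Hence

$$|\kappa|^2=(1-z)\,l-m_4^2,\qquad S_1b=y^2(1-z)+sl-2qS_1{\rm Re}\,\kappa . \tag{A4}$$

For any two vectors, $\langle1|pp'|1\rangle=p_1^+(p_\perp p'^--p^-p'_\perp)$ up to a fixed phase. The spinor $\langle1|p_3kp_2$ is a multiple of $\langle1|p_2$. The multiple is proportional to $p_{3\perp}k^--p_3^-k_\perp$, and it equals $y_2$ when $p_3$ is replaced by $p_2$. Thus

$$\langle1|p_3kp_2=\frac{y_2\,(y_1\kappa+aq)}{qS_1}\,\langle1|p_2 ,$$

and

$$\mathcal A=S_1\Big[F_1\kappa+Gq\Big(\kappa+\frac{aq}{y_1}\Big)\Big(\kappa-\frac{\bar aq}s\Big)\Big],\qquad\mathcal B=S_1\Big[F_1+Gq\Big(\kappa+\frac{aq}{y_1}\Big)\Big]. \tag{A5}$$

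Now substitute $F_1=H+bG$ and use (A4). The terms in $\kappa^2$ cancel, leaving

$$\begin{aligned}\mathcal A&=S_1\kappa H+G\,\big[s\hat a\kappa-qS_1E\big],& E&=(1-z)\hat a-m_4^2,\\ \mathcal B&=S_1H+G\,\mathcal B_G,& \mathcal B_G&=y^2(1-z)+s\hat a-qS_1\kappa^* .\end{aligned} \tag{A6}$$

For equal masses this is (17). The cancellation of $\kappa^2$ is the reason why the squared numerators are linear in $b$.

On squaring, terms proportional to ${\rm Im}\,\kappa$ are odd in $\phi$ and average to zero. We drop them, and eliminate ${\rm Re}\,\kappa$ and $|\kappa|^2$ by (A4). This gives ${\rm Re}\,\mathcal B_G=T$ and $|\mathcal B_G|^2=U$, as defined in (12).

In the combination $|\mathcal A|^2+m_4^2|\mathcal B|^2$ the three coefficients are as follows.

- The coefficient of $|H|^2$ is $S_1^2(|\kappa|^2+m_4^2)=\bar aS_1l=\bar a\Gamma_0$.
- The coefficient of ${\rm Re}\,HG^*$ is $\bar a\,[2s\hat al+2m_4^2y^2-2qS_1\hat a\,{\rm Re}\,\kappa]=\bar a\Gamma_1$.
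- In the coefficient of $|G|^2$ the terms independent of $b$ cancel. What remains is $bS_1[s\hat aE+m_4^2(y^2(1-z)+s\hat a)]=\bar a\Gamma_2$.

Therefore

$$|\mathcal A|^2+m_4^2|\mathcal B|^2=\bar a\,\Gamma,\qquad\Gamma=\Gamma_0|H|^2+\Gamma_1{\rm Re}\,HG^*+\Gamma_2|G|^2 . \tag{A7}$$

For equal masses, $|\mathcal A|^2=P_0|H|^2+P_1{\rm Re}\,HG^*+P_2|G|^2$, with

$$(P_0,P_1,P_2)=\bar a\,(\Gamma_0,\Gamma_1,\Gamma_2)-m^2\,(S_1^2,\ 2S_1T,\ U).$$

These are the polynomials (8). Inserting (A1) and averaging gives (7).

### B: The process $e^+e^-\to\widetilde N_i\widetilde N_j+\gamma$

After a Fierz rearrangement of the $Z$ term, the non-radiative amplitude is

$$F(t)\,\langle31\rangle[24]-F'(t')\,\langle41\rangle[23],\qquad t'=(p_1-p_4)^2 .$$

Here 3 and 4 label the chiral components of the massive spinors, and $F'$ is $F$ with $i\leftrightarrow j$. The functions $F$ and $F'$ are the standard bilinear charges [15], whose couplings are listed in section 2.

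In the first term, emission from the positron and from the selectron gives

$$-\frac{F_1\,\langle31\rangle\,[2|\varepsilon(k-p_2)|4]}{y_2}-2(\varepsilon\cdot q_1)\,G\,\langle31\rangle[24]=\frac{\sqrt2\,\langle31\rangle[\xi4]}{\langle1k\rangle\langle k2\rangle}.$$

The spinor $\xi$ is the same as in (A3). Thus $\mathcal A$ is replaced by $\langle31\rangle[\xi4]-\langle41\rangle[\xi'3]$, where the prime denotes $3\leftrightarrow4$ and $F\to F'$.

The identity $p_4p_1p_4=\bar ap_4-m_4^2p_1$ and (A7) show that $[\xi|p_4|\xi\rangle=\Gamma$. The sum over neutralino spins is then

$$a\,\Gamma+\bar a\,\Gamma'-2m_3m_4\,{\rm Re}\,\mathcal B\mathcal B'^* . \tag{B1}$$

The last term has the usual Majorana sign, which cancels the non-radiative $S$ wave for $i=j$.

The first two terms of (B1) average to the first two terms of (9). In the third,

$$\mathcal B=S_1f+\frac{w\,(S_1\eta+\mathcal B_G)}{(a+\zeta)(b+\eta)},\qquad\mathcal B'=S_1f'+\frac{w'\,(S_1\zeta+\mathcal B_G')}{(a+\bar\zeta)(b+\bar\eta)} .$$

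By (A6), $\mathcal B_G+\mathcal B_G'=y^2+sS_1$. Hence ${\rm Re}\,\mathcal B_G'=T'$ and ${\rm Re}\,\mathcal B_G\mathcal B_G'^*=(y^2+sS_1)T-U$. This gives (11).

### C: The process $e^+e^-\to\nu\bar\nu+\gamma$

We use the Feynman gauge, in which the Goldstone bosons decouple from massless leptons. With $j_1^\mu=[3|\gamma^\mu|1\rangle$ and $j_2^\mu=[2|\gamma^\mu|4\rangle$, the non-radiative amplitude is $\frac12F\,j_1\cdot j_2=F\langle14\rangle[23]$.

Emission from the $W$ contributes

$$-G\,\big[(\varepsilon\cdot q_1)(j_1\cdot j_2)+(k\cdot j_1)(\varepsilon\cdot j_2)-(k\cdot j_2)(\varepsilon\cdot j_1)\big]=\frac{\sqrt2\,G\,\langle14\rangle^2[3k][42]}{\langle1k\rangle}.$$

Here we used $\varepsilon\cdot j_1=0$ and momentum conservation. Adding emission from the positron, $\mathcal A$ is replaced by

$$\langle14\rangle^2\big(F_1[43]+G\,[3k]\langle k2\rangle[42]\big)=-\frac{\langle14\rangle^2\,[\xi4]}{\langle13\rangle}.$$

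Its square is $\bar a^2\Gamma/a$ at zero mass, which gives (13). For $h=R$ only the $Z$ contributes, and $\bar a^2$ is replaced by $a^2$, which has the same average.

### D: The phase space integrals

The flux factor $1/2s$, the photon measure $sx\,dx\,d\cos\theta/32\pi^2$ and the two-body measure $\beta/8\pi$ multiply $\sum\langle|\mathcal M|^2\rangle=2e^2(W_++W_-)/y^2$. With $y^2=\frac14s^2x^2\sin^2\theta$ this gives (2).

No $t$-channel propagator vanishes in the physical region. In the recoil frame $S_1\ge s'$ and $E_3+|\mathbf p_3|\le\sqrt{s'}$, so

$$a\ge\frac{S_1}{\sqrt{s'}}\,(E_3-|\mathbf p_3|)\ge\frac{\sqrt{s'}\,m_3^2}{E_3+|\mathbf p_3|}\ge m_3^2 .$$

Similarly $b\ge m_4^2$. Hence $t_{1,2}\le0$, and the same holds in the crossed channel.

Put $J_n=\langle a^n/[(a+\zeta)(b+\eta)]\rangle$, $I_n=\langle a^n/(a+\zeta)\rangle$ and $L_n=\langle a^n/(b+\eta)\rangle$. Equation (3) and the recursions follow by polynomial division, and (6) by partial fractions. The integral $I_0$ is immediate.

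At fixed $v$, the means of $u$ and $3u^2-1$ are $cv$ and $\frac12(3c^2-1)(3v^2-1)$. Together with Neumann's integral for $\mathcal Q_l$, these give (5).

The integral $J_0$ is of a standard type [16]. Write its two denominators as $V_1\cdot n$ and $V_2\cdot n$, where $n=(1,\hat{\mathbf p}_3)$. The vectors $V_i$ are timelike, with $V_1\cdot V_2=\Pi$ and $\Lambda=\Pi^2-V_1^2V_2^2$. If both point to the future, a Feynman parameter and $\langle(V\cdot n)^{-2}\rangle=1/V^2$ give

$$J_0=\int_0^\infty\frac{d\sigma}{V_1^2+2\sigma\Pi+\sigma^2V_2^2},$$

which is (4). Both sides of (4) change sign when either vector is reversed, so it also holds for the barred arguments in (11). At $\Lambda=0$ it equals $1/\Pi$.

For the degenerate wino, $H=f_L$ and $G=g^2/(ab)$. Hence $\mathcal I=\langle P_1/(ab)\rangle$ and $\mathcal C=\langle P_2/(ab)^2\rangle$. Equations (4) and (5) and their derivatives at $\zeta=\eta=0$ give

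$$\Big\langle\frac1a\Big\rangle=\frac{2\ell}{S_1},\qquad\Big\langle\frac1b\Big\rangle=\frac{2\ell}{S_2},\qquad\Big\langle\frac1{b^2}\Big\rangle=\frac4{S_2^2(1-\beta^2)},\qquad\Big\langle\frac{\bar a}b\Big\rangle=\frac{S_1}{S_2}\big[(1+c)\ell-c\big],$$

$$\Big\langle\frac{a\bar a}b\Big\rangle=\frac{S_1^2}{4S_2}\big[(1-c^2)(3-\beta^2)\ell+3c^2-1\big],\qquad\Big\langle\frac1{ab}\Big\rangle=\frac{4j}{S_1S_2(1-\beta^2)},$$

$$\Big\langle\frac1{ab^2}\Big\rangle=\frac{8(1+j)}{S_1S_2^2(1-\beta^2)\,d},\qquad\Big\langle\frac1{a^2b^2}\Big\rangle=\frac{32}{S_1^2S_2^2(1-\beta^2)^2\,d}\Big[j+\frac{(1-\beta^2)(1-\omega j)(3-3c-d)}{2d\,(1-c)}\Big].$$

Substituting these, with $4m^2=s'(1-\beta^2)$ and $2y^2=S_1S_2(1-c)$, yields (22).
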